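# Exceptional modular curves: Points of least degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be an elliptic curve over a number field of degree $d$. We show that the product of all primes at which the Galois image of $E$ lies in an exceptional subgroup is $O_\varepsilon(d^{1+\varepsilon})$, and that the exponent is optimal. For every prime $\ell\ge7$, we also determine the exact least degree in which such an image occurs. The first result is global, and rests on a uniform Mumford inequality for $X(N)$.

## 1. Introduction

In this paper, we determine how large a number field must be for an elliptic curve over it to have exceptional Galois image at a given set of primes.

Let $E$ be an elliptic curve over a number field $K$ of degree $d$. Call a prime $\ell\ge7$ *exceptional* for $E/K$ if the projective image of $\rho_{E,\ell}$ is contained in a subgroup of $\mathrm{PGL}_2(\mathbf F_\ell)$ isomorphic to $A_4$, $S_4$ or $A_5$. Which primes can be exceptional, and which can be exceptional together?

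Over $\mathbf Q$, Serre [Ser81, §8.4] showed that $\ell\le13$, and Ligozat [Lig77] treated $\ell=11$. Balakrishnan, Dogra, Müller, Tuitman and Vonk [BDMTV23, Theorem 1.1] finished the classification, proving that $X_{S_4}(13)(\mathbf Q)$ consists of the four points found by Banwait and Cremona. In degree $d$, Serre's inertia argument gives $\ell\le15d+1$; see [Etr15, Proposition 2.6]. Multiplying these primes gives the bound $e^{O(d)}$ for their product. Isogeny estimates also bound the product [MW93], but in terms of the height of $E$. We prove that the whole product satisfies essentially the bound known for one prime.

**Theorem 1.1.** *For every $\varepsilon>0$ there is an effective constant $C_\varepsilon$ such that, for every elliptic curve over a number field of degree $d$, the product of all its exceptional primes is at most $C_\varepsilon d^{1+\varepsilon}$. No exponent smaller than $1$ is possible.*

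Thus, for large $d$, at most one exceptional prime exceeds $d^{1/2+\varepsilon}$. For a single prime we obtain an exact answer.

**Theorem 1.2.** *Let $\ell\ge7$, and let $d(\ell)$ be the least degree of a number field over which $\ell$ is exceptional for some elliptic curve. Then $d(\ell)$ is given by the first applicable column below.*

| $\ell\equiv$ | $\pm1 \bmod 15$ | $\pm1\bmod 12$ | $\pm1\bmod 20$ | $\pm5\bmod 24$ | $\pm7\bmod 24$ |
|---|---|---|---|---|---|
| $d(\ell)$ | $(\ell\mp1)/15$ | $(\ell\mp1)/12$ | $(\ell\mp1)/10$ | $(\ell\pm1)/6$ | $(\ell\pm1)/4$ |

We deduce Theorem 1.1 from the following.

**Theorem 1.3.** *If $N$ is squarefree and $\mathrm{Gal}(\overline K/K)$ acts on $E[N]$ by scalars, then $[K:\mathbf Q]\gg_\varepsilon N^{1-\varepsilon}$, with an effective constant.*

*Remark 1.4.* The non-split Cartan computations of [BDMTV23] have been extended to prime levels up to $31$ in [BMV26]. Alpöge and a collaborator have announced that, for non-CM curves, the image contains $\mathrm{SL}_2(\mathbf F_\ell)$ once $\ell\gg d^4$; see [Tur26, §1.4]. For exceptional primes this is weaker than Serre's bound, and we do not use it.

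The examples showing that our bounds are sharp have complex multiplication. One expects smaller bounds when the projective image is *equal* to $A_4$, $S_4$ or $A_5$. We do not prove this.

Our proof combines Mumford's inequality [Mum65] with quotients of rank zero, an idea used by Parent [Par18] for quadratic points on $X_0(p)$. It also uses interpolation determinants in the style of Bombieri–Pila [BP89], and Elkies's centres of isogeny classes [Elk04]. Section 2 contains the height estimates, and §§3–4 prove Theorem 1.3. Section 5 treats prime level, independently of §§2–4, and gives the examples.

## 2. Heights on $X(N)$: Theory

In this section $N$ is large, squarefree and composite, with prime factors at least $7$. The letter $C$ denotes absolute constants.

Let $X(N)/\mathbf Q$ compactify the moduli space of pairs $(E,\alpha)$ with $\alpha\colon(\mathbf Z/N)^2\simeq E[N]$. It has $\varphi(N)$ geometric components. Put $J=\mathrm{Pic}^0X(N)$. By the Manin–Drinfeld theorem, every divisor has a class in $J(\overline{\mathbf Q})\otimes\mathbf R$ once the cusps are sent to zero. Let $\langle\,,\rangle$ be the Néron–Tate pairing of these classes. Points on different components are orthogonal.

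For non-cuspidal points, let $h(x)$ be the absolute logarithmic height of $j(x)$, and put $H(x,y)=h(x)+h(y)+\log N$.

**Proposition 2.1.** *Let $x,y$ be non-cuspidal points on one component.*

1. *If $x\ne y$, then $\langle x,y\rangle\le CH(x,y)/N^3$.*
2. *If $j(x)\ne0,1728$, then $\langle x,x\rangle\ge h(x)/7-C\log N$.*

### 2.1. Local decomposition

The component is a Galois cover of the $j$-line with group $\mathrm{SL}_2(\mathbf Z/N)/\pm1$, of order $m\asymp N^3$. Let $\xi$ be the average of its cusps. For each place $v$, let $\lambda_v(x,\cdot)$ be the Néron function of $x-\xi$, normalised by
$$\sum_g\lambda_v(x,gy)=-\log|j(x)-j(y)|_v. \tag{2.1}$$
Sums over places carry the usual weights. Since $\sum_g gy$ has class zero, the product formula gives $\langle x,y\rangle=-\sum_v\lambda_v(x,y)$ for $x\ne y$.

For (2), choose a local parameter $t$ at $x$ such that, at $x$,
$$(dt)^6=\frac{(dj)^6}{j^4(j-1728)^3}=\eta^{24}\Big(\frac{dq}q\Big)^6.$$
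Put $r_v=-\lim_{y\to x}(\lambda_v(x,y)+\log|t(y)|_v)$. From $\langle x,x\rangle=-\sum_{g\ne1}\langle x,gx\rangle$, equation (2.1) and the product formula, we get $\langle x,x\rangle=\sum_v r_v$.

Write $h_v(x)=\log^+|j(x)|_v$. Let $c_v$ be $\log N$ if $v\mid\infty$, $\log\ell$ if $v\mid\ell\mid N$, and $0$ otherwise. It suffices to prove
$$\lambda_v(x,y)\ge-\frac Cm\big(h_v(x)+h_v(y)+c_v\big),\qquad r_v\ge\frac17h_v(x)-Cc_v. \tag{2.2}$$

### 2.2. Local heights at finite places

We use the regular model of Katz–Mazur [KM85, Chapters 10 and 13]. It is smooth if $v\nmid N$. It is always smooth along the cusps, with parameter $q^{1/N}$. Let $i_v$ denote normalised intersection numbers, after a base change over which the points are defined. The resulting surface is normal, and we use Mumford's rational intersection numbers if it is singular.

If $v\nmid N$, put $V_x=0$. If $v\mid\ell\mid N$, the special fibre consists of $\ell+1$ reduced Igusa curves $C_a$, permuted transitively by the group. Any two meet transversally at each of the $s=m/(12\ell(\ell+1))$ supersingular points. Let $w_a\ge0$ be the share of $C_a$ in the intersection of $x$ with the fibre, and put
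$$V_x=\frac1{(\ell+1)s}\sum_a\Big(w_a-\frac1{\ell+1}\Big)C_a.$$
Then $x-\xi+V_x$ is orthogonal to the vertical divisors, and
$$\lambda_v(x,y)=i_v(x,y)-\frac{h_v(x)+h_v(y)}m+i_v(V_x,y),$$
where (2.1) holds by the projection formula. The fibre meets $y$ with multiplicity $(\log\ell)/(\ell-1)$, so the last term is $O(c_v/m)$. This proves the first inequality in (2.2).

If $v\nmid N$ or $|j(x)|_v>1$, the Kodaira–Spencer isomorphism and the Tate curve give
$$r_v=\Big(\frac16-\frac1N+\frac2m\Big)h_v(x)+O(c_v).$$

Suppose instead that $v\mid\ell\mid N$ and $|j(x)|_v\le1$. We may take $t$ to be a coordinate on the residue disc of the image of $x$ in $X(N/\ell)$. By Hensel's lemma for multiplication by $\ell$, the map $X(N)\to X(N/\ell)$ has a section $y(t)$ through $x$ over $|t|<|\ell|^3$. On this disc, $\lambda_v(x,y(t))+\log|t|$ is harmonic, hence equal to the constant $-r_v$.

The series $j(y(t))-j(x)$ has Weierstrass degree at most $3$. So some $t$ in the disc has $|j(y(t))-j(x)|\ge|\ell|^{12}$. By (2.1) and the first inequality in (2.2), we have $\lambda_v(x,y(t))\le Cc_v$. Hence $r_v\ge-Cc_v$.

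### 2.3. Local heights at infinity

Let $K_t$ be the heat kernel of $\Gamma(N)\backslash\mathbf H$, which has area $\pi m/3$. Let $I(z)$ be the imaginary part of the representative of $z$ in the standard fundamental domain of $\mathrm{SL}_2(\mathbf Z)$. Then $2\pi I(z)=h_v(z)+O(1)$.

The elements of $\Gamma(N)$ other than translations move this representative by at least $1$, and $O(e^R)$ of them move it by at most $R$. Summing the Gaussian bound for the hyperbolic heat kernel gives $K_1(z,z)\ll1+I(z)/N$. The same bound holds for the contribution of the nontrivial elements to $\int_0^1K_t(z,z)\,dt$. Selberg's bound $\lambda_1\ge3/16$ gives
$$\Big|K_t(z,w)-\frac3{\pi m}\Big|\ll e^{-3t/16}\sqrt{K_1(z,z)K_1(w,w)}\qquad(t\ge1).$$

Put $G=2\pi\int_0^\infty(K_t-3/\pi m)\,dt$. Since $K_t\ge0$, these estimates give
$$G(z,w)\ge-\frac Cm\log\big(mI(z)I(w)\big),\qquad \lim_{w\to z}\Big(G(z,w)+\log\frac{|z-w|}{\operatorname{Im}z}\Big)\ll1+\frac{I(z)}N.$$

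Let $\phi(z)=\log(|\eta(z)|^{24}(\operatorname{Im}z)^6)$. The function $G(z,\cdot)+\phi/m$ is harmonic away from $z$, and $G(z,w)=o(I(w))$ at the cusps. It is therefore a Néron function of $z-\xi$. Summing over the group and using the symmetry of $G$ in level one, we find
$$\lambda_v(z,w)=G(z,w)+\frac{\phi(z)+\phi(w)+c}m$$
with $c$ absolute. In particular $r_v=-(\frac16+\frac2m)\phi(z)+O(1+I(z)/N)$. This proves (2.2), and Proposition 2.1. ∎

### 2.4. A lower bound for the pairing

Let $x=(E,\alpha)$ and $y=(E',\alpha')$ lie on one component, and let $\Sigma\subset E\times E'$ be the graph of $\alpha'\alpha^{-1}$. For an elliptic subgroup $B\subset E\times E'$, put $k(B)=[\Sigma:\Sigma\cap B]$, and let $\deg B$ be the sum of the degrees of its two projections.

**Proposition 2.2.** *Let $b\ge4$ be even. If $2b<N$ and $2b<k(B)\deg B$ for all $B$, then $\langle x,y\rangle\ge-CH(x,y)/b$.*

*Proof.* **Step 1: a zero estimate.** Let $\mathcal L$ be a product of line bundles of degree $b$ on $E$ and $E'$, so that $\mathcal L^2=2b^2$. We claim that no nonzero section of $\mathcal L$ vanishes on $\Sigma$.

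Suppose that its divisor $Z$ contains $\Sigma$. So does every translate of $Z$ by $\Sigma$. If each component of $Z$ is missing from some such translate, Bézout's inequality gives $N^2\le2b^2$, which is false. Hence $Z$ contains all the $\Sigma$-translates of some irreducible curve.

If this curve is a coset of some $B$, then $k(B)\,b\deg B\le2b^2$. Otherwise the union of its translates is the pullback of an ample divisor on $(E\times E')/\Sigma$, and $N^2\le2b^2$. Both are excluded.

**Step 2: a modular function.** For $t\in\mathbf R^2$, $z=t_1\tau+t_2$ and $r\in\mathbf Z/b$, set
$$\vartheta_r(t;\tau)=e^{\pi ibt_1z}\sum_{\nu\in r/b+\mathbf Z}e^{\pi ib\nu^2\tau+2\pi ib\nu z}.$$
By Step 1, there are $b^2$ points $t^{(k)}\in N^{-1}\mathbf Z^2$ such that
$$\Theta(\tau,\tau')=\det\big(\vartheta_r(t^{(k)};\tau)\,\vartheta_{r'}(t^{(k)};\tau')\big)_{k,(r,r')}$$
is nonzero at $(x,y)$.

For $\gamma\in\mathrm{SL}_2(\mathbf Z)$ we have $\vartheta(t;\gamma\tau)=(c\tau+d)^{1/2}U_\gamma\vartheta(t\gamma;\tau)$, where the matrices $U_\gamma$ lie in a finite group. Translating $t^{(k)}$ by $\mathbf Z^2$ multiplies $\vartheta$ by a root of unity. So for sufficiently divisible $w$, and $e=wb^2$,
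$$F=\Theta^{24w}/\big(\eta(\tau)\eta(\tau')\big)^{24e}$$
is a modular function for $\Gamma(N)^2$.

Its translates under $\mathrm{SL}_2(\mathbf Z)^2$ and its Galois conjugates have the same shape, with other torsion points. Their $q$-expansions have algebraic integer coefficients and poles of order at most $e$ in each variable. Hence $F$ is integral over $\overline{\mathbf Z}[j,j']$, and the $i$th coefficient of its equation has degree at most $ie$ in each variable. At infinite places, the $\vartheta_r$ are absolutely bounded on the fundamental domain, and Hadamard's inequality applies. Therefore
$$\log|F(x',y')|_v\le e\big(h_v(x')+h_v(y')+Cc_v\big) \tag{2.3}$$
for all $v$ and all non-cuspidal $x',y'$.

**Step 3: vanishing on the diagonal.** Expand the matrix in powers of $\tau'-\tau$. The columns of the $s$th coefficient are values of the functions $\vartheta_r\,\partial_\tau^s\vartheta_{r'}/s!$. After division by $e^{2\pi ibt_1z}$, these are smooth sections of a fixed line bundle of degree $2b$ on $E$.

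They are polynomials of degree at most $2s$ in $t_1$ with holomorphic coefficients. So they lie in the kernel of $(\partial/\partial\bar z)^{2s+1}$, which has dimension at most $2b(2s+1)$. These kernels are nested, so $\Theta$ vanishes at $\tau'=\tau$ to order at least
$$\sum_{s\ge0}\max\big(0,\,b^2-2b(2s+1)\big)\gg b^3.$$
Thus $F(x,\cdot)$ has a zero of order $\mu\gg eb$ at $x$.

**Step 4: conclusion.** Let $Z$ be the divisor of non-cuspidal zeros of $F(x,\cdot)$. It has class zero and does not contain $y$. The norm of $F(x,\cdot)$ to the $j$-line is a polynomial of degree at most $me$. Bounding its local Mahler measures by (2.3) gives $\sum_{z\in Z}h(z)\ll me(h(x)+\log N)$. By Proposition 2.1(1),
$$-\mu\langle x,y\rangle=\langle Z-\mu x,y\rangle\le CeH(x,y).\qquad∎$$

## 3. Points of small degree

Let $X^\flat(N)$ be the quotient of $X(N)$ by the scalars. Fix $0<\delta<1/2$, and a constant $\gamma>0$ that is small in terms of $\delta$. To prove Theorem 1.3, we suppose that $X^\flat(N)$ has a non-cuspidal point of degree at most $N^{1-2\delta}$, with $N$ squarefree and large, and derive a contradiction.

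Implied constants may depend on $\delta$, but not on $\gamma$. Terms $o(1)$ may depend on both. All estimates are effective. We will use the following consequence of Mertens's theorem:
$$\text{any }O(\log N)\text{ primes exceeding }\gamma\log N\text{ have reciprocal sum }o(1). \tag{3.1}$$

### 3.1. Reductions

Remove from $N$ the primes up to $\gamma\log N$, whose product is at most $N^{2\gamma}$. Among the divisors $N'$ of what remains, and the non-cuspidal points of $X^\flat(N')$, choose a pair minimising $\mathrm{degree}/N'^{\,1-\delta}$. The minimum is at most $N^{-\delta/2}$, so $N'$ is still large.

Rename it $N$, and call the point $\bar x$. Its degree is $d\le N^{1-\delta}$, and all prime factors of $N$ exceed $\gamma\log N$. By Serre's bound, $N$ is composite. Lift $\bar x$ to $x=(E,\alpha)$, and put $h=h(x)$.

**Lemma 3.1.** *The curve $E$ has no complex multiplication, and $h\gg N^\delta$.*

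*Proof.* The group $E[N]$ is rational over a field of degree $d'\le N^{2-\delta}$. By [HS99], a curve with everywhere good reduction over such a field has $O(d'\log d')$ torsion points. A CM curve acquires good reduction over an extension of bounded degree, so $E$ is not CM.

For the second claim we follow [HS99]; see also [Pet06]. The Néron functions of $E$ satisfy
$$\sum_{P\ne P'\in Z}\lambda_v^E(P-P')\ge-C|Z|\big(h_v(x)+1_{v\mid\infty}\log(2|Z|)\big)$$
for finite sets $Z$. At an infinite place, $\lambda^E_v(t_1\tau+t_2)\gg1$ if $\tau$ is reduced and $|t_1|,|t_2|\le1/24$. Let $Z$ consist of the $N$-torsion points with $0\le t_1,t_2\le1/24$ at one infinite place. Summing over all places gives $N^2\ll d'(h+\log N)$. ∎

The isogeny class of $E$ is a restricted product of trees $\mathcal T_p$. Let $\mathcal G$ be the group of $\sigma\in\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$ with $E^\sigma$ isogenous to $E$. It acts projectively on each rational Tate module, and hence on each $\mathcal T_p$. The finite orbit of $E$ in $\mathcal T_p$ has a centre, which is a vertex or an edge.

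Following [Elk04], for each $p\nmid N$ we move $E$ to the nearest vertex of this centre. This does not increase the degree of $\bar x$. So we may assume:

**(a)** For $p\nmid N$, the conjugates of $E$ under $\mathcal G$ are at distance at most $1$ from $E$ in $\mathcal T_p$.

Minimality gives a second property.

**(b)** Let $\ell\mid N$. Let $\Gamma\subset\mathcal G$ consist of the elements that fix $E$ in $\mathcal T_p$ for all $p\ne\ell$ and act by scalars on $E[N/\ell]$. Then $|\Gamma\bar x|<\ell$.

Indeed, a subgroup of index at most $2$ in $\Gamma$ fixes a vertex of $\mathcal T_\ell$. This gives a point of $X^\flat(N/\ell)$ of degree at most $2d/|\Gamma\bar x|$. Hence $|\Gamma\bar x|\le2\ell^{1-\delta}$.

### 3.2. Isogenous conjugates

Put $M=\prod_{p\le\gamma\log N}p$ and $Q=MN$. For $n$ prime to $Q$, let $T_n$ be the Hecke correspondence, which sums over all subgroups of order $n$. Let $\mathcal K$ be the set of those $n$ for which a point of $T_nx$ has $j$-invariant conjugate to $j(x)$. Write $\tau$ and $\tau_3$ for the divisor functions.

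**Lemma 3.2.** *For $n\in\mathcal K$ there is exactly one such point, and $\sum_{n\in\mathcal K,\,n>1}\tau_3(n)/n=o(1)$.*

*Proof.* By (a), a cyclic isogeny from $E$ to a conjugate, of degree $k$ prime to $Q$, has $k$ squarefree, and its kernel is determined by $k$. Writing $n=ku^2$ gives uniqueness.

These degrees $k$ form a subgroup of $\mathbf Q^\times/\mathbf Q^{\times2}$ of rank at most $\log_2d$. They are therefore distinguished by their valuations at no more than $\log_2d$ primes $p_i>\gamma\log N$. So the sum over $\mathcal K$ is at most
$$\prod_i(1+3/p_i)\sum_{(u,M)=1}\tau_3(u^2)/u^2,$$
which is $1+o(1)$ by (3.1). ∎

For a set $S$ of primes dividing $N$, write $N_S$ for their product. Choose a line in $E[\ell]$ for each $\ell\mid N/N_S$. Let $\Gamma_S\subset\mathcal G$ consist of the elements that fix $E$ in $\mathcal T_p$ for all $p\notin S$, and that for each $\ell\mid N/N_S$ act projectively on $E[\ell]$ as a unipotent element fixing the chosen line.

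**Lemma 3.3.** *We have $|\Gamma_S\bar x|\le C^{|S|}N_S$.*

*Proof.* Replace $\Gamma_S$ by its image in $\prod_{\ell\in S}\mathrm{PGL}_2(\mathbf Q_\ell)\times\prod_{\ell\mid N/N_S}\mathbf Z/\ell$. Let $\Gamma^{(\ell)}$ be its intersection with the $\ell$th factor. By (b), the stabiliser of $\bar x$ in $\Gamma^{(\ell)}$ has index less than $\ell$, and it is a pro-$\ell$ group. So every pro-$\ell$ subgroup of $\Gamma^{(\ell)}$ fixes $\bar x$, and $\mathrm{PSL}_2(\mathbf F_\ell)$ is not a composition factor of $\Gamma^{(\ell)}$.

Nor does $\mathrm{PSL}_2(\mathbf F_\ell)$ occur in a compact subgroup of the other factors. By Dickson's classification, the projection of $\Gamma_S$ to the $\ell$th factor therefore has a pro-$\ell$ subgroup $P_\ell$ of index at most $C\ell$. For $\ell\notin S$ the index is $1$. Finally, $\Gamma_S\cap\prod P_\ell$ is the product of its Sylow subgroups, each of which fixes $\bar x$. ∎

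### 3.3. The trace of the point

Let $D$ be the preimage in $X(N)$ of the Galois orbit of $\bar x$. It is a rational divisor, with at most $d$ points on each component.

**Proposition 3.4.** *We have $\langle x,D\rangle\gg h$.*

*Proof.* Let $y=(E',\alpha')\ne x$ be a point of $D$ on the component of $x$. Then $\psi=\alpha'\alpha^{-1}$ preserves the Weil pairing. Let $b(y)$ be the minimum of $N$ and the numbers $k(B)\deg B$. By Propositions 2.1(2) and 2.2 and Lemma 3.1, it suffices to show that $\sum_y1/b(y)=o(1)$.

Let $\pi,\pi'$ be the projections of $B$, of degrees $e,e'$. Then $k(B)=\prod\ell^{r_\ell}$, where $r_\ell$ is the rank of $\pi'-\psi\pi$ on $B[\ell]$. If $r_\ell=0$, then $e\equiv e'\not\equiv0\pmod\ell$. So $k(B)\deg B\ge N$ unless $e=e'$. The points with $b(y)=N$ contribute at most $d/N$.

For each remaining $y$, choose $B$ attaining the minimum, so that $e=e'$. The kernels of $\pi$ and $\pi'$ meet trivially. Hence $E$ and $E'$ are at distance $2v_p(e)$ in $\mathcal T_p$, and by (a) every prime factor of $e$ divides $N$.

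Let $S$ be the set of $\ell\mid N$ with $\ell\mid e$ or $r_\ell=2$. Let $U$ be the set of the other $\ell\mid N$ with $r_\ell=1$. Then $b(y)\ge N_S^2N_U$.

For $\ell\notin S$, the automorphism $\pi\pi'^{-1}\psi$ of $E[\ell]$ is unipotent, and it is trivial unless $\ell\in U$. It fixes a random choice of lines with probability $\prod_{\ell\in U}(\ell+1)^{-1}\gg1/N_U$. When it does, $y$ lies above $\Gamma_S\bar x$.

Each point of $\Gamma_S\bar x$ has at most $2^{|S|}$ such lifts, as only the signs at the primes of $S$ are free. For $S=\emptyset$, the only lift is $x$. Averaging over the lines and using Lemma 3.3, the remaining points contribute
$$\ll\sum_{S\neq\emptyset}C^{|S|}/N_S=o(1).\qquad∎$$

## 4. Hecke operators and the proof of Theorem 1.3

All indices of Hecke operators are now prime to $Q$. We work in the scalar-invariant part of $J(\mathbf Q)\otimes\mathbf R$, where the $T_n$ are self-adjoint and commute with $\mathrm{PGL}_2(\mathbf Z/N)$. Put
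$$[Z]=\frac{\langle ZD,D\rangle}{\langle D,D\rangle}=\frac{\langle Zx,D\rangle}{\langle x,D\rangle}.$$
A quantity is *negligible* if it is $O(N^{-50})$. The series of operators below have negligible tails, which we discard. What remains involves only $n\le N^4$, so all points that occur have height $O(h)$.

### 4.1. Positivity

By Propositions 2.1(1) and 3.4, there is $\beta\ll N^{-2-\delta}$ such that each of these points $z$ satisfies
$$\frac{\langle z,D\rangle}{\langle x,D\rangle}=\kappa(z)-\iota(z)+\beta,\qquad\iota(z)\ge0,$$
where $\kappa$ is the indicator function of $D$. Extend $\kappa$ and $\iota$ linearly. For any non-negative combination $Z$ of correspondences $gT_n$,
$$[Z]=\kappa(Zx)-\iota(Zx)+\beta\deg Z. \tag{4.1}$$
Write $\kappa_n=\kappa(T_nx)$ and $\iota_n=\iota(T_nx)$. Then $\kappa_1=1$, $\iota_1=\beta$ and $\kappa_n\le1_{\mathcal K}(n)$.

In the group algebra of $\mathrm{PGL}_2(\mathbf F_\ell)$, define
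$$W_\ell=\frac1\ell\sum_{s\text{ an involution}}s,\qquad R_\ell=\sum_{B\text{ Borel}}\frac1{|B|}\sum_{g\in B}g.$$
These central elements have degrees $\ell$ and $\ell+1$, and $R_\ell$ is positive semidefinite. Put $W=\prod_{\ell\mid N}W_\ell$ and $R_S=\prod_{\ell\in S}R_\ell$. We claim that
$$\kappa(WT_nx)\le N^{-\delta}\,1_{\mathcal K}(n),\qquad\kappa(R_ST_nx)\le\frac{C^{|S|}}{N_S}\,1_{\mathcal K}(n). \tag{4.2}$$

Let $\mathcal H\subset\mathrm{PGL}_2(\mathbf Z/N)$ be the stabiliser of $D$, so that $|\mathcal H|\le d$. For the point $z$ of Lemma 3.2, the elements $g$ with $gz\in D$ lie in one coset of $\mathcal H$. This gives the first bound.

A coset meets a subgroup in no more elements than $\mathcal H$ does. So the second quantity is at most $1_{\mathcal K}(n)$ times the total coefficient of $\mathcal H$ in $R_S$. An element supported exactly on $S'\subset S$ has coefficient at most $C^{|S|}/(N_SN_{S'})$. By Lemma 3.3, $\mathcal H$ contains at most $C^{|S'|}N_{S'}$ such elements. This proves (4.2).

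### 4.2. Newforms

There is an orthogonal decomposition $D=\sum_fD_f$. Here $f=\sum a_nq^n$ runs over the newforms of weight $2$, trivial character and level $q_f\mid N^2$, and $T_nD_f=a_nD_f$. By Eichler–Shimura theory, $D_f$ comes from rational points on a power of the abelian variety $A_f$.

If $L(f,1)\ne0$, then $A_f(\mathbf Q)$ is finite, by Kolyvagin–Logachev or [Kat04, Corollary 14.3]. So we need only consider forms with
$$L(f,1)=0.$$

Define $w_f=\pm1$ by $f(-1/q_fz)=w_fq_fz^2f(z)$. Let $S(f)$ be the set of $\ell\mid N$ with $\ell^2\nmid q_f$.

**Lemma 4.1.** *If $S(f)=\emptyset$, then $WD_f=w_fD_f$. In general, both $\langle D_f,D_f\rangle$ and $|\langle WD_f,D_f\rangle|$ are at most $\langle R_{S(f)}D_f,D_f\rangle$.*

*Proof.* Let $s,s'$ be a split and a non-split involution. On an irreducible representation with character $\chi$, the element $W_\ell$ acts by
$$\frac{(\ell+1)\chi(s)+(\ell-1)\chi(s')}{2\chi(1)}.$$

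Suppose that $\ell^2\mid q_f$. The representation attached to $f$ in level $\ell$ is irreducible principal series, cuspidal, or the sum of the quadratic character and its Steinberg twist. Conjugation by $\mathrm{diag}(\ell,1)$ identifies the new vector with the vector fixed by the split torus, and the Atkin–Lehner involution with the Weyl element. Averaging over the Weyl coset shows that its eigenvalue is $(\chi(s)+\chi(s'))/2$, for the constituent containing that vector.

The values $(\chi(1),\chi(s),\chi(s'))$ are $(\ell+1,2\epsilon,0)$ in the first case and $(\ell-1,0,2\epsilon)$ in the second, with $\epsilon=\pm1$. In the third they are $(1,\epsilon,-\epsilon)$ and $(\ell,\epsilon,\epsilon)$. In each case $W_\ell$ and the Atkin–Lehner involution both act by $\epsilon$.

If $\ell^2\nmid q_f$, the constituents are trivial or Steinberg. There $(W_\ell,R_\ell)$ acts by $(\ell,\ell+1)$ or $(1/\ell,1+1/\ell)$. ∎

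Put $\Delta=\frac\delta{100}\log N$.

**Lemma 4.2.** *We have $\sum_{k\le e^{12\Delta}}\tau(k)\iota_k/k=o(1)$.*

*Proof.* Fix $k>1$ in this range, and put $X=(kQ\log N)^2$. The form $F=\sum_{(n,kQ)=1}a_nq^n$ is a combination of forms $f(ez)$ with $eq_f\le(kQ)^2$, whose coefficients have size $N^{O(1)}$. By the functional equation, the integral of $F(iy)$ over $0<y<1/2\pi X$ is smaller than any fixed power of $1/N$. The integral over all $y>0$ vanishes, because $L(f,1)=0$.

It follows that $\sum_{(n,kQ)=1}e^{-n/X}[T_{kn}]/n$ is negligible. By (4.1),
$$\iota_k\ll\sum_n\frac{\kappa_{kn}}n+\beta X\deg T_k+N^{-50}.$$
Multiply by $\tau(k)/k$ and sum. The first term gives $o(1)$ by Lemma 3.2, and the second gives at most $\beta Q^2e^{36\Delta}N^{o(1)}=o(1)$. ∎

### 4.3. Smoothed sums

Let $\psi$ be the dilate to $[-\Delta,\Delta]$ of a fixed smooth even probability density on $[-1,1]$. Let $K_0(a)=2\pi e^{-a}\exp(-2\pi e^{-a})$, also a probability density. Define operators
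$$\mathsf U(a)=\sum_nK_0(a-\log n)\frac{T_n}n,\quad\mathsf V=\psi*\mathsf U,\quad\mathsf P=\psi*\mathsf V,\quad\mathsf A(a)=\int_{-\infty}^a\mathsf P.$$

The kernels of $\mathsf V$ and $\mathsf P$ are probability densities of total variation $O(1/\Delta)$, with all but $o(1)$ of their mass in $[-\frac52\Delta,\frac52\Delta]$. In $\mathsf V(a)$, $\mathsf P(a)$ and $\mathsf A(a)$, the terms with $n>e^{a+5\Delta/2}$ are negligible, and what remains has degree $O(e^{a+5\Delta/2})$.

The Hecke relations give
$$\Big(\sum_n\alpha(\log n)\frac{T_n}n\Big)\Big(\sum_n\alpha'(\log n)\frac{T_n}n\Big)=\sum_kc(k)\frac{T_k}k,\qquad c(k)=\sum_{k_1k_2=k}\ \sum_{(e,Q)=1}\frac{\alpha(\log ek_1)\,\alpha'(\log ek_2)}e. \tag{4.3}$$

Put $\theta=\varphi(Q)/Q\gg1/\log\log N$. Möbius inversion gives $\sum_{e\le X,\,(e,Q)=1}1/e=\theta\log X+O((\log\log N)^2)$ for $X\ge1$. So for an integrable function $G$ of total variation $O(1/\Delta)$,
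$$\sum_{(e,Q)=1}\frac{G(\log e)}e=\theta\Big(\int_0^\infty G+o(1)\Big). \tag{4.4}$$

A subscript $f$ denotes the eigenvalue on $D_f$, and $\|\cdot\|$ is the norm of $L^2(\mathbf R)$. Put $a_*=\log Q$.

**Proposition 4.3.** *The quantities*
$$[\mathsf A(a_*)\mathsf P(a_*)]\qquad\text{and}\qquad\big[\big(\mathsf A(a_*-11\Delta)-W\mathsf A(a_*+11\Delta)\big)\mathsf P(3\Delta)\big]$$
*are both $O(\gamma\theta)+o(\theta)$.*

*Proof.* **Step 1: the functional equation.** Define $\mathsf V'_f$ like $\mathsf V_f$, but summing over all $n$ prime to $M$. Put $a_f=\log(M\sqrt{q_f})$ and
$$B(s)=\prod_{p\mid M}\frac{p^{-2s}-a_pp^{-1-s}+p^{-1}}{1-a_pp^{-1-s}+p^{-1-2s}}=\sum_nb_nn^{-s}.$$
The series converges absolutely for $\operatorname{Re}s\ge0$. We have $|B(it)|=1$ and $B(it)-1\ll|t|\log M$.

Let $\nu$ be the measure with mass $b_n$ at $\log n$. Taking Mellin transforms, the functional equation of $L(f,s)$ becomes
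$$\mathsf V'_f(a_f-a)=-w_f\,(\nu*\mathsf V'_f)(a_f+a). \tag{4.5}$$
Convolution with $\nu$ is an isometry, and $\nu$ is supported on $[0,\infty)$. Hence $\int_{a>a_f}|\mathsf V'_f|^2\le\int_{a<a_f}|\mathsf V'_f|^2$.

Let $S=S(f)$. The functions $\mathsf V_f$ and $\mathsf V'_f$ differ by the Euler factors at $S$. So each is the convolution of the other with a measure on $[0,\infty)$ of total variation at most $C^{|S|}$. As $a_f\le a_*-\frac12\log N_S$, we obtain
$$\|\mathsf V_f\|^2\le2C^{|S|}\int_{a\le a_*-\frac12\log N_S}|\mathsf V_f(a)|^2\,da. \tag{4.6}$$

**Step 2: mean squares.** For $a$ in the range of (4.6), equations (4.1)–(4.4) and Lemma 3.2 give
$$[R_S\mathsf V(a)^2]\ll\frac{C^{|S|}\theta}{\Delta N_S}+N^{-\delta/2}.$$
The range $a<-3\Delta$ contributes negligibly to the integral. Put $\mu_f=\langle R_{S(f)}D_f,D_f\rangle/\langle D,D\rangle$. Integrating and summing over $S$, using (3.1) and the positivity of $R_S$, we get
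$$\sum_{S(f)=\emptyset}\mu_f\|\mathsf V_f\|^2\ll\theta,\qquad\sum_{S(f)\ne\emptyset}\mu_f\|\mathsf V_f\|^2=o(\theta). \tag{4.7}$$

**Step 3: symmetry.** For $a\le3\log N$, Cauchy–Schwarz gives, up to negligible terms,
$$\mathsf P_f(a)\ll\Delta^{-1/2}\|\mathsf V_f\|,\qquad\mathsf A_f(a)\ll\Delta^{1/2}\|\mathsf V_f\|.$$
By Lemma 4.1 and (4.7), the forms with $S(f)\ne\emptyset$ contribute $o(\theta)$ to both quantities.

If $S(f)=\emptyset$, then $\mathsf V'_f=\mathsf V_f$ and $a_f=a_*$. Also $\int_{\mathbf R}\mathsf P_f=0$, because $L(f,1)=0$. So (4.5) gives
$$\mathsf P_f(a_*-a)=-w_f(\nu*\mathsf P_f)(a_*+a),\qquad\mathsf A_f(a_*-a)=w_f(\nu*\mathsf A_f)(a_*+a).$$
Since $B(it)-1\ll\gamma\Delta|t|$, Plancherel and Cauchy–Schwarz yield
$$\mathsf P_f(a_*-a)+w_f\mathsf P_f(a_*+a)\ll\gamma\Delta^{-1/2}\|\mathsf V_f\|,\qquad\mathsf A_f(a_*-a)-w_f\mathsf A_f(a_*+a)\ll\gamma\Delta^{1/2}\|\mathsf V_f\|.$$
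With Lemma 4.1 and (4.7), this bounds the second quantity. For the first, use the identity $2\mathsf A_f\mathsf P_f=\mathsf A_f(\mathsf P_f+w_f\mathsf P_f)-w_f\mathsf P_f(\mathsf A_f-w_f\mathsf A_f)$ at $a_*$. ∎

### 4.4. The contradiction

We bound
$$\mathcal I=\sum_{k\le Qe^{-3\Delta}}\frac{\tau(k)\iota_k}k$$
from both sides. In each application of (4.1) below, the term $\beta\deg Z$ is $O(N^{-\delta/2})$. By (4.4), the coefficients in (4.3) satisfy $c(k)\ll\theta\tau(k)$. So by Lemma 3.2, the terms $\kappa_k$ with $k>1$ contribute $o(\theta)$.

**Upper bound.** Expand $\mathsf A(a_*)\mathsf P(a_*)$ by (4.3). Let $K$ be the kernel of $\mathsf P$, and $\Phi$ its distribution function. For $k\le Qe^{-3\Delta}$, the factorisation $k=k_1k_2$ contributes
$$\theta\Big(\int_{\mathbf R}\Phi\big(s+\log(k_2/k_1)\big)K(s)\,ds+o(1)\Big)$$
to $c(k)$. The integrals for $(k_1,k_2)$ and $(k_2,k_1)$ add up to $1$. Hence $c(k)=\theta\tau(k)(\frac12+o(1))$ in this range, and (4.1) gives
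$$[\mathsf A(a_*)\mathsf P(a_*)]\le\theta\big(\tfrac12+o(1)-(\tfrac12+o(1))\mathcal I\big).$$
By Proposition 4.3,
$$\mathcal I\le1+O(\gamma)+o(1). \tag{4.8}$$

**Lower bound.** Expand $\mathsf A(a_*-11\Delta)\mathsf P(3\Delta)$. Now $c(1)=\theta(1+o(1))$. Only factorisations with $k_1\le Qe^{-17\Delta/2}$ and $k_2\le e^{11\Delta/2}$ occur, and each contributes at most $\theta(1+o(1))$.

In particular $k\le Qe^{-3\Delta}$. If $k>e^{12\Delta}$, then $k_2<\sqrt k$, so at most half of the factorisations of $k$ occur. Lemma 4.2 handles the smaller $k$. Hence
$$[\mathsf A(a_*-11\Delta)\mathsf P(3\Delta)]\ge\theta\big(1-o(1)-(\tfrac12+o(1))\mathcal I\big).$$

On the other hand, $W\mathsf A(a_*+11\Delta)\mathsf P(3\Delta)$ has non-negative coefficients and degree $O(NQe^{19\Delta})$. By (4.1) and (4.2),
$$[W\mathsf A(a_*+11\Delta)\mathsf P(3\Delta)]\le o(\theta).$$
Proposition 4.3 now gives $\mathcal I\ge2-O(\gamma)-o(1)$. For $\gamma$ small and $N$ large, this contradicts (4.8). Theorem 1.3 follows. ∎

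## 5. Exceptional images and examples

### 5.1. Several primes

*Proof of Theorem 1.1.* Let $N$ be the product of the exceptional primes of $E/K$. Galois acts on $E[N]$ by scalars over an extension of $K$ of degree at most $60^{\omega(N)}=N^{o(1)}$. So Theorem 1.3 gives $N\ll_\varepsilon d^{1+\varepsilon}$.

For sharpness, let $N$ be any product of distinct primes $\ell\ge7$. The projective mod $N$ image of $y^2=x^3-x$ over $\mathbf Q$ has order at most $2\prod_{\ell\mid N}(\ell+1)\ll N\log\log N$. Over the field it cuts out, every $\ell\mid N$ is exceptional. ∎

### 5.2. Prime level: The local obstruction

Let $d_0(\ell)$ be the entry of the table in Theorem 1.2. We show that $d(\ell)\ge d_0(\ell)$ by refining Serre's argument.

Let $\ell$ be exceptional for $E/K$, and let $v\mid\ell$ have ramification index $e$. Inertia acts tamely on $E[\ell]$, with cyclic projective image of order $n\le5$. Let $m\in\{1,2,3\}$ be the least degree of an extension of $K_v^{\mathrm{nr}}$ over which a quadratic twist of $E$ is semistable. The value $m=3$ requires $j\equiv0$, and $m=2$ requires $j\equiv1728$.

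Put $c=\mathrm{lcm}(m,n)$, and let $K'/K_v^{\mathrm{nr}}$ be the extension of degree $c$. Normalise $v(\ell)=1$. There are three cases.

1. *Potentially multiplicative or ordinary reduction.* Inertia lies in a split Cartan subgroup, so $n\mid\ell-1$. The cyclotomic character is trivial over $K'$, so $\ell-1\mid ce$.

2. *Potentially supersingular reduction, with all points of order $\ell$ of valuation $1/(\ell^2-1)$ in the formal group.* Inertia acts on their leading coefficients by a character. It therefore lies in a non-split Cartan subgroup, and $n\mid\ell+1$. Over $K'$ every line is rational. The product of the parameters of its nonzero points has valuation $1/(\ell+1)$, so $\ell+1\mid ce$.

3. *Potentially supersingular reduction, with a canonical subgroup.* Inertia preserves this line and a complement, so $n\mid\ell-1$. The ratio of the parameters of their generators has valuation strictly between $0$ and $1/(\ell-1)$. It lies in a tame extension, and inertia acts on its leading coefficient by a character of order $n$. So its valuation lies in $\frac1{ne}\mathbf Z$, and $e>(\ell-1)/n$. In this case we reset $m=1$ and $c=n$.

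In all cases $e\ge T/c$, where $T=\ell\pm1$ is the order of a torus of $\mathrm{PGL}_2(\mathbf F_\ell)$ containing the image of inertia. Moreover $3\mid T$ if $m=3$, and $4\mid T$ if $m=2$, by the supersingularity criteria for $j=0$ and $j=1728$.

If $c\le5$, then $c\mid T$, and inspection of the table gives $T/c\ge d_0(\ell)$. The pairs $(m,n)=(3,5),(3,4),(2,5),(2,3)$ force $T$ to be divisible by $15,12,20,12$ respectively, with the same conclusion.

There remains $(m,n)=(3,2)$. If $4\mid T$, then $12\mid T$. Otherwise the involution of the torus lies outside $\mathrm{PSL}_2(\mathbf F_\ell)$. An exceptional subgroup contains such an element only if $\ell\equiv\pm3\pmod8$, so $\ell\equiv\pm5\pmod{24}$. Either way $T/6\ge d_0(\ell)$. Hence $[K:\mathbf Q]\ge e\ge d_0(\ell)$.

### 5.3. Prime level: CM points

For the five columns of the table, take
$$(j,m,n)=(0,3,5),\ (0,3,4),\ (1728,2,5),\ (0,3,2),\ (1728,1,4).$$
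Let $E_0/\mathbf Q$ have invariant $j$. Its projective representation $\bar\rho$ takes values in the normaliser $\mathcal N$ of a torus of order $T$, where $T/mn=d_0(\ell)$.

The subgroup of order $n$ of this torus lies in an exceptional subgroup $H$. For $n=4,5$, this holds because cyclic subgroups of that order are conjugate. For $n=2$, the involution lies outside $\mathrm{PSL}_2(\mathbf F_\ell)$, and so is conjugate to a transposition of $S_4$. Its normaliser in $H$ is, in each case, a dihedral group $H'\subset\mathcal N$ of order $2n$.

Let $Z$ be the subgroup of order $m$ of the torus. It lies in the image of $\mathrm{Aut}(E_{0,\overline{\mathbf Q}})$. The fixed field $K$ of $\bar\rho^{-1}(Z\rtimes H')$ has degree at most $T/mn$.

Over $K$, the projection of $\bar\rho$ to $H'$ differs from $\bar\rho$ by a cocycle with values in $Z\simeq\mu_m$. By Kummer theory, its class lifts to $H^1(K,\mathrm{Aut}(E_{0,\overline{\mathbf Q}}))$. The corresponding twist of $E_0$ has projective image conjugate to a subgroup of $H'\subset H$. This proves Theorem 1.2. ∎

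*Example 5.1.* We have $d(\ell)=1$ exactly for $\ell=11,13$. There the construction gives the rational CM points of discriminant $-3$ on $X_{S_4}(11)$ and $X_{S_4}(13)$. The primes that first become exceptional over quadratic fields are $7,19,23,29,31$. In degree $3$ the only new prime is $37$, and in degree $4$ the new primes are $17,41,47,59,61$.
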